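\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{\bf\Large Forbidding a clique creates no new gaps between Tur\'an densities of $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Liu recently proved that every number in $[5/16,1]$ is the Tur\'an density of some family of $3$-graphs. We study which densities remain when the family must contain the complete $3$-graph $K_s^3$. We show that, for every $s\ge4$, they are exactly the Tur\'an densities of $3$-graphs that do not exceed $\pi(K_s^3)$. In particular they fill the interval $[5/16,\pi(K_s^3)]$, although its right endpoint is not known for any such $s$. It follows that Tur\'an's tetrahedron conjecture is either true or has counterexamples that beat $5/9$ by arbitrarily little. For all $s>r\ge3$, we also obtain an interval of such densities ending at $\pi(K_s^r)$.
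\end{abstract}

\section{Introduction}\label{SEC:Intro}

An \emph{$r$-graph} is a finite set of vertices together with a set of $r$-element subsets, called edges. For a possibly infinite family $\mathcal F$ of $r$-graphs, let $\mathrm{ex}(n,\mathcal F)$ be the largest number of edges in an $n$-vertex $r$-graph with no subgraph in $\mathcal F$. The ratio $\mathrm{ex}(n,\mathcal F)/\binom nr$ is non-increasing in $n$~\cite{KNS}, and its limit $\pi(\mathcal F)$ is the \emph{Tur\'an density} of $\mathcal F$. See Keevash~\cite{Keevash} for background.

The oldest problem of the subject, due to Tur\'an~\cite{Turan}, concerns the complete $r$-graph $K_s^r$ on $s$ vertices. Its density is unknown whenever $s>r\ge3$. For the tetrahedron, Tur\'an conjectured that the lower bound in
\begin{equation}\label{eq:Razborov}
5/9\le\pi(K_4^3)\le0.5617
\end{equation}
is the truth. The upper bound comes from Razborov's flag algebra computation~\cite{Razborov}; see also~\cite{BT,FRV}. Tur\'an's conjectured value $3/4$ for $\pi(K_5^3)$ has very recently been shown to be too small~\cite{K5}.

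A second line of research studies the set $\Pi^{(r)}$ of Tur\'an densities of all families of $r$-graphs. This set is closed~\cite{Pikhurko}. A number $\alpha\in[0,1)$ is a \emph{jump} if $(\alpha,\alpha+c)$ avoids $\Pi^{(r)}$ for some $c>0$. Erd\H{o}s~\cite{Erdos} proved that all numbers below $r!/r^r$ are jumps. His conjecture that every number in $[0,1)$ is a jump was refuted by Frankl and R\"odl~\cite{FR}. For $r=3$, Baber and Talbot~\cite{BT} found the further intervals of jumps $[0.2299,0.2316)$ and $[0.2871,8/27)$, while Liu and Mubayi~\cite{LM} showed that $4/9$ is not a jump. Liu and Pikhurko~\cite{LPint} proved that $\Pi^{(r)}$ contains an interval ending at $1$; see also Gillott and Shaw~\cite{GS}. The strongest result in this direction is the following. Put $a_3:=5/16$, and $a_r:=r!/r^r$ for $r\ge4$.

\begin{theorem}[Li and Liu~\cite{LiLiu}]\label{THM:LiLiu}
For every $r\ge3$, no number in $[a_r,1)$ is a jump for $r$-graphs. Hence $[a_r,1]\subseteq\Pi^{(r)}$.
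\end{theorem}

This note deals with the jump problem inside Tur\'an's problem. For an $r$-graph $F$, define
\[
\Pi(F):=\{\pi(\mathcal F)\colon \mathcal F\text{ is a family of $r$-graphs with }F\in\mathcal F\}.
\]
Clearly $\Pi(F)\subseteq\Pi^{(r)}\cap[0,\pi(F)]$. For $r=2$ and $F=K_s^2$, the Erd\H{o}s--Stone--Simonovits theorem~\cite{ESi,ESt} shows that the two sets are equal.

\begin{problem}\label{PROB:main}
Is $\Pi(K_s^3)=\Pi^{(3)}\cap[0,\pi(K_s^3)]$ for every $s\ge4$?
\end{problem}

We have not seen this question in print. Up to the Lagrangian of $K_s^3$, the two sets agree for a simple reason: a $3$-graph with smaller Lagrangian cannot contain $K_s^3$. For the tetrahedron this gives only the range $[0,3/8]$, and Theorem~\ref{THM:LiLiu} says nothing about $\Pi(K_4^3)$ beyond it. Near $\pi(K_s^3)$ there is an additional obstacle, since we do not know any extremal construction that could be modified. Nevertheless, Problem~\ref{PROB:main} has a complete answer.

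\begin{theorem}\label{THM:main}
For every $s\ge4$ we have $\Pi(K_s^3)=\Pi^{(3)}\cap[0,\pi(K_s^3)]$. In particular, $[5/16,\pi(K_s^3)]\subseteq\Pi(K_s^3)$.
\end{theorem}

The proof shows that the Lagrangians of $K_s^3$-free $3$-graphs are dense in $[5/16,\pi(K_s^3)]$. So in order to prove Tur\'an's conjecture, it is enough to exclude very small improvements.

\begin{corollary}\label{COR:Turan}
We have $\pi(K_4^3)=5/9$ if and only if there is $\delta>0$ such that no $K_4^3$-free $3$-graph has Lagrangian in $(5/9,5/9+\delta)$.
\end{corollary}

Part of the argument works in every uniformity. Call an $r$-graph \emph{tightly connected} if it has no isolated vertices and any two of its edges are joined by a sequence of edges in which consecutive ones share $r-1$ vertices. We write $\lambda(F)$ for the Lagrangian of $F$, normalised as in Section~\ref{SEC:Prelim}.

\begin{theorem}\label{THM:top}
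Let $r\ge3$, and let $F$ be a tightly connected $r$-graph with $\lambda(F)>a_r$. Then $[\pi(F)-\varepsilon,\pi(F)]\subseteq\Pi(F)$ for some $\varepsilon>0$ that depends only on $r$ and $\lambda(F)$.
\end{theorem}

This applies to $K_s^r$ for all $s>r\ge3$, because $\lambda(K_{r+1}^r)=r!/(r+1)^{r-1}>a_r$.

Both proofs start from Theorem~\ref{THM:LiLiu}. They move the Lagrangian continuously, by placing $r$-graphs inside the vertices of a fixed $r$-graph, and in discrete steps, by deleting its edges. A gap can survive only if a smallest $r$-graph that crosses it has no edge of small weight, and we show that such an $r$-graph has too small a Lagrangian. Covering a long interval by overlapping images of a short one is a known device, and Gillott and Shaw~\cite{GS} combine it with the deletion of a lightest edge. The difference here is that we stay inside the $F$-free class and reach its unknown maximum. The only substantial outside results that we use are Theorem~\ref{THM:LiLiu} and, for $s=4$, the bound~\eqref{eq:Razborov}.

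\section{Preliminaries}\label{SEC:Prelim}

Throughout, $r\ge3$. A \emph{weighting} of an $r$-graph $G$ is a vector $x=(x_v)_{v\in V(G)}$ of non-negative reals with sum $1$. For $B\subseteq V(G)$ and an edge $e$, write $x(B):=\sum_{v\in B}x_v$ and $x_e:=\prod_{v\in e}x_v$. Let
\[
p_G(x):=r!\sum_{e\in E(G)}x_e .
\]
The \emph{Lagrangian} $\lambda(G)$ is the maximum of $p_G$ over all weightings. The Lagrangians of $r$-graphs form a dense subset of $\Pi^{(r)}$ (see~\cite{BS} and~\cite[Theorem~24]{Pikhurko}). We will use the following standard consequence of Euler's identity. If a weighting $x$ maximises a homogeneous polynomial of degree $r$, with value $L$, then the partial derivative at $x$ with respect to $x_v$ equals $rL$ whenever $x_v>0$.

Write $F\to G$ if some map $V(F)\to V(G)$ sends each edge of $F$ bijectively onto an edge of $G$. This implies $\lambda(F)\le\lambda(G)$. Let $\mathcal G(F)$ consist of all $r$-graphs $G$ with $F\not\to G$, and let $S(F)$ be the closure of $\{\lambda(G)\colon G\in\mathcal G(F)\}$. Note that $\mathcal G(K_s^r)$ is the class of $K_s^r$-free $r$-graphs. By the blow-up invariance of Tur\'an densities (see~\cite[Section~2]{Keevash}), the largest element of $S(F)$ is $\pi(F)$. Since every $r$-graph with Lagrangian below $\lambda(F)$ lies in $\mathcal G(F)$, we have
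\begin{equation}\label{eq:seed}
\Pi^{(r)}\cap[0,\lambda(F))\subseteq S(F).
\end{equation}
Thus, by Theorem~\ref{THM:LiLiu}, $[a_r,\lambda(F)]\subseteq S(F)$ whenever $\lambda(F)>a_r$.

The next lemma is a routine diagonal argument; compare~\cite[Proposition~1]{Pikhurko}.

\begin{lemma}\label{LEM:realise}
For every $r$-graph $F$ with an edge, $S(F)\subseteq\Pi(F)$.
\end{lemma}

\begin{proof}
Let $G_i\in\mathcal G(F)$ satisfy $\lambda(G_i)\to\gamma$. After passing to a subsequence, we can assume that for each $r$-graph $H$ the truth value of $H\to G_i$ is eventually constant. Let $\mathcal F$ consist of those $H$ for which it is eventually false. Then $F\in\mathcal F$.

Fix $n$. For all large $i$, an $n$-vertex $r$-graph $H$ is $\mathcal F$-free exactly when $H\to G_i$. Such an $H$ has at most $\lambda(G_i)n^r/r!$ edges. On the other hand, map $n$ vertices independently to $V(G_i)$ according to an optimal weighting, and pull back the edges. The expected number of edges obtained is $\lambda(G_i)\binom nr$. Letting $i\to\infty$, we get $\gamma\binom nr\le\mathrm{ex}(n,\mathcal F)\le\gamma n^r/r!$. So $\pi(\mathcal F)=\gamma$.
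\end{proof}

A \emph{template} is a pair $(G,\mathcal B)$, where $G$ is an $r$-graph and $\mathcal B$ is a family of disjoint non-empty subsets of $V(G)$, called \emph{blocks}, none of which contains an edge. Given an $r$-graph $H$, we form the $r$-graph $G[H]$ as follows. Replace each block $B$ by the set $B\times V(H)$, and keep the other vertices of $G$. The new vertex set has a natural projection to $V(G)$. An $r$-set is an edge of $G[H]$ if
\begin{enumerate}[label=(\alph*)]
\item it projects bijectively onto an edge of $G$ (an \emph{outer} edge), or
\item it lies in some $B\times V(H)$ and its second coordinates form an edge of $H$ (an \emph{inner} edge).
\end{enumerate}
For $\rho\ge0$, let
\[
\Lambda(G,\mathcal B;\rho):=\max_x\Big(p_G(x)+\rho\sum_{B\in\mathcal B}x(B)^r\Big),
\]
where $x$ ranges over the weightings of $G$. This is a continuous non-decreasing function of $\rho$. If the blocks are the singletons $\{u\}$ with $u\in U$, we write $\Lambda(G,U;\rho)$. The following formula is a variant of the usual one for recursive constructions~\cite{Pikhurko}.

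\begin{proposition}\label{PROP:formula}
We have $\lambda(G[H])=\Lambda(G,\mathcal B;\lambda(H))$.
\end{proposition}

\begin{proof}
No edge is both outer and inner. Take a weighting of $G[H]$, and let $x$ be its projection to $V(G)$. The outer edges contribute $p_G(x)$. By homogeneity, the inner edges in $B\times V(H)$ contribute at most $\lambda(H)x(B)^r$. For any given $x$, all these bounds are attained by giving the vertex $(v,h)$ the weight $x_vy_h$, where $y$ is an optimal weighting of $H$.
\end{proof}

Call a template \emph{$F$-safe} if $G[H]\in\mathcal G(F)$ for every $H\in\mathcal G(F)$. By Proposition~\ref{PROP:formula} and continuity, an $F$-safe template satisfies
\begin{equation}\label{eq:closed}
\Lambda(G,\mathcal B;\rho)\in S(F)\quad\text{for every }\rho\in S(F).
\end{equation}

\begin{observation}\label{OBS:safe}
Let $(G,\mathcal B)$ be a template with $G\in\mathcal G(F)$. It is $F$-safe in each of the following cases:
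\begin{enumerate}[label=(\alph*)]
\item $F$ is tightly connected and all blocks are singletons;
\item $F=K_s^3$ and every block has at most two vertices.
\end{enumerate}
\end{observation}

\begin{proof}
In case (a), an inner edge and an outer edge share at most one vertex, and inner edges from different blocks are disjoint. So a map witnessing $F\to G[H]$ uses only outer edges, or only inner edges of one block. This gives $F\to G$ or $F\to H$.

In case (b), consider a copy of $K_s^3$ in $G[H]$. If all its edges are outer, then it projects to a copy in $G$. Otherwise it has an inner edge in some $B\times V(H)$. Two vertices of this edge have the same projection, so every edge containing both of them is inner. Hence the whole copy lies in $B\times V(H)$, and it gives a copy in $H$.
\end{proof}

A \emph{gap} of $S(F)$ is a non-empty open interval $(\alpha,\beta)$ that is disjoint from $S(F)$ and has both endpoints in $S(F)$. Every point of $[0,\pi(F)]$ outside $S(F)$ lies in a gap.

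\begin{lemma}\label{LEM:cross}
Suppose that $[a,b]\subseteq S(F)$, that $(\alpha,\beta)$ is a gap of $S(F)$, and that $(G,\mathcal B)$ is $F$-safe. If $\Lambda(G,\mathcal B;b)>\alpha$, then $\Lambda(G,\mathcal B;a)\ge\beta$.
\end{lemma}

\begin{proof}
By~\eqref{eq:closed}, the image of $[a,b]$ under $\rho\mapsto\Lambda(G,\mathcal B;\rho)$ is an interval contained in $S(F)$. So it lies on one side of the gap.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}

In this section $r=3$, $a:=5/16$ and $S_s:=S(K_s^3)$. Note that $S_4\subseteq S_5\subseteq\cdots$. By Lemma~\ref{LEM:realise} and~\eqref{eq:seed}, it is enough to show that
\begin{equation}\label{eq:goal}
[a,\pi(K_s^3)]\subseteq S_s\quad\text{for every }s\ge4.
\end{equation}
This statement also implies Corollary~\ref{COR:Turan}. We already know that $[a,3/8]\subseteq S_4$, and we extend this interval in several steps.

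The first step iterates a one-variable recursion for the Lagrangians of nested constructions, a technique used in~\cite{LPdeg}.

\begin{proposition}\label{PROP:first}
We have $[a,1/2]\subseteq S_4$ and $[a,2/3]\subseteq S_5$.
\end{proposition}

\begin{proof}
Let $k\in\{2,3\}$ and $\theta:=1-1/k$. Let $G$ consist of a vertex $z$, a $k$-set $B$, and all triples formed by $z$ and two vertices of $B$. Take $B$ as the only block. This template is $K_{k+2}^3$-safe. Indeed, a clique of $G[H]$ through $z$ has at most $k$ further vertices, and a clique avoiding $z$ gives a clique in $H$. For $0\le\rho\le\theta$ we have
\[
\Lambda(G,\{B\};\rho)=\max_{0\le t\le1}\big(3\theta(1-t)t^2+\rho t^3\big)=\frac{4\theta^3}{(3\theta-\rho)^2}=:\varphi_k(\rho).
\]
Since $4\theta^3-\rho(3\theta-\rho)^2=(\theta-\rho)^2(4\theta-\rho)$, we have $\varphi_k(\rho)>\rho$ for $\rho<\theta$.

Let $c_k$ be the largest number with $[a,c_k]\subseteq S_{k+2}$. Suppose that $\varphi_k(a)\le c_k<\theta$. Then~\eqref{eq:closed} gives $[a,\varphi_k(c_k)]\subseteq S_{k+2}$, contrary to the choice of $c_k$. Now $\varphi_2(a)=128/361<3/8\le c_2$, so $c_2\ge1/2$. Next, $\varphi_3(a)<0.42<c_2\le c_3$, so $c_3\ge2/3$.
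\end{proof}

By a \emph{Tur\'an construction} we mean a $3$-graph with a vertex partition $V_0\cup V_1\cup V_2$ whose edges are the triples meeting all three parts and the triples with two vertices in $V_i$ and one in $V_{i+1}$, for $i\in\mathbb Z_3$. These $3$-graphs are $K_4^3$-free, and their Lagrangians come arbitrarily close to $5/9$.

\begin{proposition}\label{PROP:second}
We have $[a,0.52]\subseteq S_4$.
\end{proposition}

\begin{proof}
Otherwise $S_4$ has a gap $(\alpha,\beta)$ with $1/2\le\alpha<0.52$. Take the Tur\'an construction with $|V_0|=2$, $|V_1|=m$ and $|V_2|=\ell$, and let $V_0$ be its only block. This template is safe by Observation~\ref{OBS:safe}(b). It is optimal to spread the weight evenly inside each part. So its value $\Lambda_{m,\ell}(\rho)$ is the maximum of
\[
f_{m,\ell,\rho}:=6XYZ+\tfrac32X^2Y+3\big(1-\tfrac1m\big)Y^2Z+3\big(1-\tfrac1\ell\big)Z^2X+\rho X^3
\]
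over $X,Y,Z\ge0$ with $X+Y+Z=1$. The point $(0.31,0.28,0.41)$ shows that $\Lambda_{m,\ell}(1/2)>0.521$ when $m$ and $\ell$ are large.

Choose the least $m$ such that $\Lambda_{m,\ell}(1/2)>\alpha$ for some $\ell$, and then choose the least such $\ell$. By Lemma~\ref{LEM:cross}, $\Lambda_{m,\ell}(a)>\alpha\ge1/2$. Fix a point $(X,Y,Z)$ that maximises $f_{m,\ell,a}$. On the sides $X=0$, $Y=0$ and $Z=0$, this function is at most $4/9$, $0.46$ and $128/361$, respectively. So $X,Y,Z>0$, and all three partial derivatives exceed $3/2$.

The derivative in $Z$ is $6X(1-X)+3(1-1/m)Y^2-6XZ/\ell$, and its first term is at most $3/2$. Hence
\begin{equation}\label{eq:dZ}
m\ge2\quad\text{and}\quad Y^2>2XZ/\ell.
\end{equation}
The derivative in $Y$ is $6Z(1-Z)+\frac32X^2-6YZ/m$. Hence
\begin{equation}\label{eq:dY}
D:=X^2-(1-2Z)^2>4YZ/m.
\end{equation}

Put $u:=Z/X$. If $\ell\ge2$, then $f_{m,\ell-1,1/2}\le\alpha<f_{m,\ell,a}$ at our point. This gives $\frac3{16}X^3<3Z^2X/(\ell(\ell-1))$, and so
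\begin{equation}\label{eq:ell}
\ell<4u+1.
\end{equation}
This inequality holds trivially for $\ell=1$ as well. Likewise $f_{m-1,\ell',1/2}\le\alpha<f_{m,\ell,a}$ for every $\ell'$. Letting $\ell'\to\infty$, we get $Z^2X/\ell<Y^2Z/(m(m-1))$. By~\eqref{eq:dZ} and~\eqref{eq:dY}, it follows that $\ell>m^2XZ/(2Y^2)>8XZ^3/D^2$. Together with~\eqref{eq:ell}, this gives
\begin{equation}\label{eq:u}
\frac{8u^3}{4u+1}<\Big(\frac D{X^2}\Big)^2 .
\end{equation}
The left-hand side is increasing in $u$, and the right-hand side is at most $1$. So $u<0.81$.

Since $D>0$ and $1-2Z=X+Y-Z$, we have $Y<Z=uX$. On the other hand, \eqref{eq:dZ} and~\eqref{eq:ell} give $Y^2>2uX^2/(4u+1)$. These two bounds imply $u(4u+1)>2$. Thus $u>1/2$, and then $Y>X/2$. Therefore $1-2Z>0.69X$ and $D<0.53X^2$. Now the right-hand side of~\eqref{eq:u} is below $0.29$, while the left-hand side exceeds $1/3$. This is a contradiction.
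\end{proof}

The remaining steps rest on the next lemma. It says that a gap forces a weighting of large value that is concentrated on few vertices. For a weighting $x$ and a set $U$ of vertices, write
\[
M:=\max_vx_v,\qquad q:=\sum_vx_v^2,\qquad \sigma:=\sum_vx_v^3,\qquad \sigma_U:=\sum_{v\in U}x_v^3 .
\]
We will often use that $q\le M$, that $\sigma\le Mq$ and that $\sigma\le q^{3/2}$.

\begin{lemma}\label{LEM:critical}
Let $s\ge4$, and let $(b,j,q_b)$ be a column of the following table.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$b$ & $0.52$ & $5/9$ & $2/3$ & $3/4$\\
$j$ & $2$ & $2$ & $1$ & $1$\\
$q_b$ & $1/18$ & $0.06$ & $0.08$ & $0.095$\\
\bottomrule
\end{tabular}
\end{center}
Suppose that $[a,b]\subseteq S_s$ and that $(\alpha,\beta)$ is a gap of $S_s$ with $\alpha\ge b$. Let $\mathcal H$ be a class of $K_s^3$-free $3$-graphs that is closed under deleting edges and has a member with Lagrangian greater than $\alpha$. Then there are $G\in\mathcal H$, a set $U\subseteq V(G)$ and a weighting $x$ of $G$ such that, with $W:=b\sigma-a\sigma_U$, the following hold:
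\begin{enumerate}[label=(\alph*)]
\item\label{it:value} $p_G(x)+a\sigma_U>\alpha$;
\item\label{it:max} $M\le0.36$, and hence $a\sigma_U\le\frac9{80}q$;
\item\label{it:upper} $(b-a)\sigma\le W<6q^3(1-a\sigma_U/b)^{-3}$;
\item\label{it:lower} $W\ge q^2\Big(\dfrac1b+\dfrac{a\sqrt{jq}}{b(b-a)}\Big)^{-1}$;
\item\label{it:q} $q>q_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
All templates in this proof have singleton blocks, so they are safe. Among all $G\in\mathcal H$ with $\Lambda(G,V(G);b)>\alpha$, choose one with the fewest edges. By Lemma~\ref{LEM:cross}, $\Lambda(G,V(G);a)>\alpha$. Choose a smallest set $U$ with $L:=\Lambda(G,U;a)>\alpha$, and let $x$ be a weighting that attains $L$. Write $p:=p_G(x)=L-a\sigma_U$. Then~\ref{it:value} holds, and $p>0$.

We claim that $|U|\le j$. Otherwise, let $u$ be a vertex of $U$ with the least weight. In each column of the table we have $j(b-a)\ge a$. Thus
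\[
\Lambda(G,U\setminus\{u\};b)\ge L-ax_u^3+j(b-a)x_u^3\ge L>\alpha .
\]
Lemma~\ref{LEM:cross} now gives $\Lambda(G,U\setminus\{u\};a)>\alpha$, contrary to the choice of $U$.

For a vertex $v$, let $\chi_v$ be $1$ if $v\in U$ and $0$ otherwise. If $x_v>0$, then
\begin{equation}\label{eq:KKT}
\partial_vp_G(x)=3L-3a\chi_vx_v^2 .
\end{equation}
Since $x_v\,\partial_vp_G(x)\le p\le L-a\chi_vx_v^3$, we obtain $L(3x_v-1)\le2ax_v^3$. As $L>1/2$, this implies $3x_v-1-\frac54x_v^3\le0$. The function $3t-1-\frac54t^3$ is concave on $[0,1]$ and positive at $t=0.36$ and $t=1$. This proves~\ref{it:max}.

The first inequality in~\ref{it:upper} is clear. For each edge $e$, the choice of $G$ gives
\[
p-6x_e+b\sigma\le\Lambda(G-e,V(G);b)\le\alpha<p+a\sigma_U,
\]
so $W<6x_e$. By~\eqref{eq:KKT},
\[
\sum_{e\in E(G)}6x_e\sum_{v\in e}x_v=\sum_vx_v^2\,\partial_vp_G(x)\le3Lq .
\]
The numbers $6x_e$ add up to $p$, so some edge $e$ has $\sum_{v\in e}x_v\le3Lq/p$. By the AM--GM inequality, $x_e\le(Lq/p)^3$ for this edge. Since $p/L\ge1-a\sigma_U/b$, we obtain~\ref{it:upper}.

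Let $c_v:=b-a\chi_v$, so that $W=\sum_vc_vx_v^3$. By the Cauchy--Schwarz inequality,
\[
q^2\le W\sum_v\frac{x_v}{c_v}=W\Big(\frac1b+\frac{a\,x(U)}{b(b-a)}\Big).
\]
As $x(U)\le\sqrt{jq}$, this proves~\ref{it:lower}.

Finally, \ref{it:upper}, \ref{it:lower} and $\sigma_U\le q^{3/2}$ give
\[
1<6q\Big(\frac1b+\frac{a\sqrt{jq}}{b(b-a)}\Big)\Big(1-\frac{aq^{3/2}}b\Big)^{-3}.
\]
The right-hand side is increasing in $q$. At $q=q_b$ it is less than $0.987$, $0.961$, $0.930$ and $0.963$ in the four columns, respectively. This proves~\ref{it:q}.
\end{proof}

In each of the next three proofs we assume that a gap exists and take $G$, $U$ and $x$ from Lemma~\ref{LEM:critical}. The labels \ref{it:value}--\ref{it:q} refer to that lemma.

\begin{proposition}\label{PROP:third}
We have $[a,5/9]\subseteq S_4$.
\end{proposition}

\begin{proof}
Otherwise $S_4$ has a gap $(\alpha,\beta)$ with $0.52\le\alpha<5/9$. Apply Lemma~\ref{LEM:critical} with $b=0.52$, taking $\mathcal H$ to be the class of subgraphs of Tur\'an constructions. Let $X_i:=x(V_i)$ and $\mu:=\min_iX_i\le1/3$. Then
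\[
p_G(x)\le6X_0X_1X_2+3\sum_{i\in\mathbb Z_3}X_i^2X_{i+1}-3\mu q .
\]
We use the classical inequality $\sum_iX_i^2X_{i+1}+X_0X_1X_2\le4/27$. To see it, rotate the indices so that $X_1$ is the median. The left-hand side then equals $X_1(X_0+X_2)^2-X_2(X_0-X_1)(X_1-X_2)$, which is at most $X_1(1-X_1)^2\le4/27$.

Since $X_0X_1X_2\le\mu(1-\mu)^2/4$, parts \ref{it:value} and~\ref{it:max} give
\[
0.52<\frac49+\frac34\mu(1-\mu)^2-\Big(3\mu-\frac9{80}\Big)q .
\]
If $\mu\le3/80$, then $q\le0.36$ shows that the right-hand side is below $0.514$. So $\mu>3/80$. Now we use $q>1/18$ and the bound $\frac34\mu(1-\mu)^2\le\frac{14}{243}+\frac7{36}\mu$, which is given by the tangent at $\mu=2/9$. The right-hand side is then at most
\[
\frac49+\frac{14}{243}+\frac{\mu}{36}+\frac1{160}<0.518,
\]
a contradiction.
\end{proof}

The next step is needed only if Tur\'an's conjecture is false. In that case we know nothing about the extremal $3$-graphs, so we argue about arbitrary $K_4^3$-free ones.

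\begin{proposition}\label{PROP:fourth}
We have $[a,\pi(K_4^3)]\subseteq S_4$.
\end{proposition}

\begin{proof}
Otherwise $S_4$ has a gap $(\alpha,\beta)$ with $\alpha\ge5/9$. Apply Lemma~\ref{LEM:critical} with $b=5/9$, taking $\mathcal H$ to be the class of all $K_4^3$-free $3$-graphs. Write $\pi:=\pi(K_4^3)$.

Let $z$ be a vertex of weight $M$. Form $G'$ from $G$ by blowing up each vertex $v\ne z$ into two vertices $v_1,v_2$, and then adding all the edges $zv_1v_2$. A pair $v_1v_2$ lies in only one edge of $G'$, so it lies in no copy of $K_4^3$. Hence $G'$ is $K_4^3$-free. Take $\{z\}$ and the pairs $\{v_1,v_2\}$ as blocks. This template is safe by Observation~\ref{OBS:safe}(b). Split each weight $x_v$ with $v\neq z$ evenly between $v_1$ and $v_2$. Then~\eqref{eq:closed} with $\rho=\pi$ gives
\[
p_G(x)+\tfrac32M(q-M^2)+\pi\sigma\le\pi .
\]
By~\ref{it:value} and~\eqref{eq:Razborov}, it follows that
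\begin{equation}\label{eq:tetra}
W+\tfrac32M(q-M^2)<\pi-\tfrac59<0.0062 .
\end{equation}

First suppose that $M^2\le q/2$. The function $t(q-t^2)$ is concave for $t\ge0$, and $q\le M\le\sqrt{q/2}$. Since $0.06<q\le0.36$, we get
\[
M(q-M^2)\ge\min\Big\{q^2(1-q),\ \frac{q^{3/2}}{2\sqrt2}\Big\}>0.00338 .
\]
The lower bound in~\ref{it:lower} is increasing in $q$, so $W>0.00138$. Thus the left-hand side of~\eqref{eq:tetra} exceeds $0.0064$, a contradiction.

Now suppose that $M^2=\theta q$ with $1/2<\theta\le1$. We have $W\ge(b-a)\sigma\ge0.243\sigma$, so~\eqref{eq:tetra} gives $\sigma_U<0.0256$. By~\ref{it:upper},
\[
0.243M^3\le W<6.27q^3=6.27M^6/\theta^3,
\]
and so $M^3>0.0387\,\theta^3$. Therefore the left-hand side of~\eqref{eq:tetra} is at least
\[
M^3\Big(0.243+\frac{3(1-\theta)}{2\theta}\Big)>0.0387\,\theta^2(1.5-1.257\,\theta).
\]
On $[1/2,1]$, the last expression first increases and then decreases, and it exceeds $0.008$ at both endpoints. This contradicts~\eqref{eq:tetra} again.
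\end{proof}

It remains to treat the larger cliques.

\begin{proposition}\label{PROP:fifth}
For every $s\ge5$ we have $[a,\pi(K_s^3)]\subseteq S_s$.
\end{proposition}

\begin{proof}
By Proposition~\ref{PROP:first}, $[a,2/3]\subseteq S_s$. Let $\mathcal H$ consist of the $3$-graphs that have a vertex bipartition with no edge inside a part. They are $K_5^3$-free, and their Lagrangians come arbitrarily close to $3/4$.

Suppose that $S_s$ has a gap $(\alpha,\beta)$ with $2/3\le\alpha<3/4$. Apply Lemma~\ref{LEM:critical} to $\mathcal H$ with $b=2/3$. If $\mu$ is the weight of the lighter part of $G$, then $p_G(x)\le3\mu(1-\mu)-3\mu q$. So \ref{it:value} and~\ref{it:max} give
\[
\frac23<3\mu(1-\mu)-\Big(3\mu-\frac9{80}\Big)q .
\]
If $\mu\le3/80$, then the right-hand side is below $0.16$. Otherwise $q>0.08$ shows that it is at most $3\mu(0.92-\mu)+0.009<0.65$. Both cases are impossible, so $[a,3/4]\subseteq S_s$.

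Next, suppose that $S_s$ has a gap $(\alpha,\beta)$ with $\alpha\ge3/4$. Apply Lemma~\ref{LEM:critical} with $b=3/4$ to the class of all $K_s^3$-free $3$-graphs. Comparing $G$ with a complete $3$-graph, we have $p_G(x)\le1-3q+2\sigma$. By~\ref{it:value},
\begin{equation}\label{eq:dense}
3q<\frac14+\frac{37}{16}\sigma .
\end{equation}
As $\sigma\le0.36q$, this gives $q<0.116$, and hence $\sigma_U\le q^{3/2}<0.0396$. Now~\ref{it:upper} yields $\frac7{16}\sigma<6.31q^3$. Substituting this into~\eqref{eq:dense}, we obtain $3q-34q^3<1/4$. However, $3q-34q^3$ is increasing on $[0,0.116]$ and exceeds $0.255$ at $q=0.095$. This contradicts~\ref{it:q}.
\end{proof}

Propositions~\ref{PROP:fourth} and~\ref{PROP:fifth} establish~\eqref{eq:goal}. This proves Theorem~\ref{THM:main} and Corollary~\ref{COR:Turan}.

\section{Proof of Theorem~\ref{THM:top}}\label{SEC:top}

Put $a:=a_r$, $b:=\lambda(F)$ and $\pi:=\pi(F)$. Recall that $[a,b]\subseteq S(F)$; in particular, $\pi\ge b$. Define
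\[
N:=1+\Big(\frac{r!}{b-a}\Big)^r\quad\text{and}\quad\varepsilon:=(b-a)N^{1-r}.
\]
Then $\pi-\varepsilon>a$. By Lemma~\ref{LEM:realise}, it is enough to show that every gap $(\alpha,\beta)$ of $S(F)$ with $\beta>a$ satisfies $\beta\le\pi-\varepsilon$.

Take such a gap, and note that $\alpha\ge b$. Some member of $\mathcal G(F)$ has Lagrangian greater than $\alpha$. So we can choose $G\in\mathcal G(F)$ with $\Lambda(G,V(G);b)>\alpha$ and with the fewest edges. By Observation~\ref{OBS:safe}(a) and Lemma~\ref{LEM:cross}, we have $L:=\Lambda(G,V(G);a)\ge\beta$.

Let $x$ be a weighting that attains $L$, and put $\sigma:=\sum_vx_v^r$. For each edge $e$, the choice of $G$ gives $L-r!\,x_e+(b-a)\sigma\le\alpha<L$. Thus
\begin{equation}\label{eq:heavy}
r!\,x_e>(b-a)\sigma\quad\text{for every edge $e$ of }G.
\end{equation}

Suppose that $x$ has $n$ positive entries. Let $M$ be the largest of them and let $x_v$ be the smallest. The vertex $v$ lies in some edge $e$, since otherwise the partial derivative of $p_G(x)+a\sum_wx_w^r$ with respect to $x_v$ would be at most $ra<rL$. For this edge,
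\[
\sigma\ge M^r+(n-1)x_v^r\ge(n-1)^{1/r}x_vM^{r-1}\ge(n-1)^{1/r}x_e .
\]
Together with~\eqref{eq:heavy}, this gives $n\le N$. By convexity, $\sigma\ge N^{1-r}$.

Finally, \eqref{eq:closed} with $\rho=\pi$ gives
\[
\pi\ge\Lambda(G,V(G);\pi)\ge L+(\pi-a)\sigma\ge\beta+\varepsilon ,
\]
as required.\qed

\section{Concluding remarks}\label{SEC:remarks}

The families that we obtain are infinite in general. This cannot be avoided, since there are only countably many finite ones. However, if $\mathcal F_n$ consists of $F$ and the members of $\mathcal F$ with at most $n$ vertices, where $F\in\mathcal F$, then $\pi(\mathcal F)\le\pi(\mathcal F_n)\le\mathrm{ex}(n,\mathcal F)/\binom nr$. So the densities of finite families containing $K_s^3$ are dense in $[5/16,\pi(K_s^3)]$. By~\cite{K5}, Tur\'an's value $3/4$ is an interior point of this interval when $s=5$.

For $r\ge4$ we have only the upper end of the picture. The factor $r!$ in~\eqref{eq:heavy} makes the deletion of an edge too expensive for the estimates of Section~\ref{SEC:main}.

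\begin{problem}
Is $\Pi(K_s^r)=\{0\}\cup[r!/r^r,\pi(K_s^r)]$ for all $s>r\ge4$?
\end{problem}

Theorem~\ref{THM:main} reduces the jump problem for $K_s^3$-free $3$-graphs to the unrestricted problem below $5/16$, and our method gives no information in that range. In particular, it does not decide whether $2/9$ is a jump, which is the remaining case of Erd\H{o}s's question about $r!/r^r$.

\end{document}
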